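# Topological complexity of relatively hyperbolic groups and nonpositively curved manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Hughes–Li proved that a toral relatively hyperbolic group has maximal topological complexity if its peripheral subgroups have smaller cohomological dimension than the group. We remove both the dimension hypothesis and the commutativity hypothesis. We obtain an exact formula for all toral relatively hyperbolic groups. For arbitrary peripheral subgroups we characterize maximality and determine the value to within one. The extra one does occur: we construct a finite aspherical complex of topological complexity 13 on which every product of 13 zero-divisors, with any local coefficients, vanishes. The method also shows that closed locally symmetric spaces of noncompact type, of any rank, have maximal topological complexity.

## 1. Introduction

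For $r\ge2$, let $\mathrm{TC}_r(\pi)$ be the reduced $r$-th topological complexity of $B\pi$, and write $\mathrm{TC}=\mathrm{TC}_2$. One has $\operatorname{cd}\pi\le \mathrm{TC}_r(\pi)\le\operatorname{cd}(\pi^r)$, so we assume throughout that $\operatorname{cd}\pi<\infty$. A group is *geometrically finite* if it has a finite classifying space. Our standing hypothesis is the following.

**(H)** The group $\pi$ is torsion-free and not cyclic. The collection $\mathcal P=\{P_i\}$ of nontrivial proper subgroups, possibly empty, is malnormal: $gP_ig^{-1}\cap P_j\neq1$ implies $i=j$ and $g\in P_i$. Every $b\ne1$ that is not conjugate into some $P_i$ has cyclic centralizer $Z(b)$.

Every torsion-free non-cyclic group that is hyperbolic relative to proper subgroups satisfies (H) [O1, Prop. 2.36; O2, Thm. 4.3]. Such a group is *toral* if the $P_i$ are finitely generated abelian.

### Previous results

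- Dranishnikov [Dr2], improving on Farber–Mescher [FM], proved $\mathrm{TC}(\pi)=2\operatorname{cd}\pi$ for non-cyclic geometrically finite groups with cyclic centralizers.
- Li [Li] for $r=2$, and Hughes–Li [HL] for all $r$, proved $\mathrm{TC}_r(\pi)=\operatorname{cd}(\pi^r)$ under (H), provided that every $P_i$ is **abelian** and satisfies $\operatorname{cd}(P_i^r)<\operatorname{cd}(\pi^r)$.
- For geometrically finite $\pi$, Espinosa Baro–Farber–Mescher–Oprea [EFMO] proved $\mathrm{TC}_r(\pi)\ge r\operatorname{cd}\pi-\max_{g\neq1}\operatorname{cd}Z(g)$.
- One has $\mathrm{TC}_r(\pi)\ge\operatorname{cd}K$ whenever $K\le\pi^r$ meets all conjugates of the diagonal trivially [GLO, FO].
- Dranishnikov–Sadykov [DS] computed $\mathrm{TC}$ of free products in terms of the factors, outside low dimensions.

### New results

Put $t_r=\sup_i\mathrm{TC}_r(P_i)$, with $t_r=0$ if $\mathcal P$ is empty. Let $\rho_r$ be the largest $j$ such that the restriction map
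$$H^j(\pi^r;A)\longrightarrow\prod_iH^j(P_i^r;A)$$
has nonzero kernel for some $\pi^r$-module $A$.

**Theorem A.** *Assume (H). For every $r\geq 2$,*
$$\max\{t_r,\rho_r\}\le \mathrm{TC}_r(\pi)\le\max\{t_r,\rho_r+1\}.$$
*Moreover, $\mathrm{TC}_r(\pi)=\operatorname{cd}(\pi^r)$ if and only if $\max\{t_r,\rho_r\}=\operatorname{cd}(\pi^r)$. In particular, $\mathrm{TC}_r(\pi)=\operatorname{cd}(\pi^r)$ whenever $\operatorname{cd}(P_i^r)<\operatorname{cd}(\pi^r)$ for all $i$.*

The last sentence is the theorem of Li and Hughes–Li with the word "abelian" removed.

Let $\operatorname{cd}(\pi,P)$ be the largest $j$ such that $H^j(B\pi,BP;A)\ne0$ for some $\pi$-module $A$.

**Theorem B.** *Assume (H), let $\pi$ be geometrically finite, and put $d=\operatorname{cd}\pi$.*

1. *If $\operatorname{cd}P_i<d$ for all $i$, then $\mathrm{TC}_r(\pi)=rd$.*
2. *If some $P\in\mathcal P$ is a geometrically finite duality group of dimension $d$, then*
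$$\mathrm{TC}_r(\pi)=\max\bigl\{\mathrm{TC}_r(P),\ (r-1)d+\min\{d,\operatorname{cd}(\pi,P)\}\bigr\}.$$

**Corollary.**

(a) *Let $\pi$ be any nonabelian toral relatively hyperbolic group, and put $d=\operatorname{cd}\pi$. If no peripheral subgroup has rank $d$, then $\mathrm{TC}_r(\pi)=rd$. If a peripheral subgroup $P$ has rank $d$, then*
$$\mathrm{TC}_r(\pi)=(r-1)d+\min\{d,\operatorname{cd}(\pi,P)\}.$$

(b) *A noncompact complete hyperbolic $n$-manifold of finite volume, $n\ge3$, has $\mathrm{TC}_r=r(n-1)$.*

(c) *A closed aspherical $n$-manifold, $n\geq2$, whose fundamental group is hyperbolic relative to proper subgroups has $\mathrm{TC}_r=rn$.*

The first case of (a) is due to [Li, HL]. For manifolds with at least two cusps, (b) also follows from [GLO, FO].

The "+1" in Theorem A cannot be removed.

**Theorem C.** *There is a finite aspherical $7$-complex $X$ such that $\pi=\pi_1X$ is hyperbolic relative to one proper subgroup and*
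$$t_2\le12,\qquad \rho_2\le12,\qquad \mathrm{TC}(\pi)=13.$$
*Every product of $13$ zero-divisors on $X\times X$, with arbitrary local coefficients, vanishes. The Bredon-cohomological lower bound $\operatorname{cd}_{\mathcal{TR}\subset\mathcal D}(\pi\times\pi)$ of [FGLO, Li] is also at most $12$.*

Thus the topological complexity of a group need not equal the height of the Costa–Farber canonical class [CF]. I know of no earlier aspherical example of this.

The last theorem requires no malnormality.

**Theorem D.** *Let $M$ be a closed connected Riemannian $n$-manifold of nonpositive sectional curvature. If some point of $M$ lies on no closed geodesic, then $\mathrm{TC}_r(M)=rn$ for all $r\ge2$.*

*The hypothesis holds if the Ricci tensor is negative definite at some point, or if $M$ is real analytic and $\widetilde M$ has no Euclidean factor. In particular it holds for every closed locally symmetric space of noncompact type.*

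## 2. Two general lemmas

Let $G=\pi^r$, let $\Delta\le G$ be the diagonal, and put $S=G/\Delta$. Let $J_m$ be the join of $m+1$ copies of $S$. It is an $m$-dimensional, $(m-1)$-connected simplicial $G$-complex, and the stabilizer of a simplex fixes it pointwise. For a $G$-space $W$ write $W_{hG}=EG\times_GW$ and $H^*_G(W;A)=H^*(W_{hG};A)$.

The path fibration defining $\mathrm{TC}_r(\pi)$ is fibre homotopy equivalent to the covering $S_{hG}\to BG$. Schwarz's theorem [Sch] therefore gives
$$\mathrm{TC}_r(\pi)\le m\iff (J_m)_{hG}\to BG\text{ has a section}\iff\text{there is a $G$-map }EG\to J_m. \tag{1}$$
See also [FGLO, FO], and [JK] for groups without finiteness assumptions.

Our lower bounds use only the non-free part of $J_m$. This idea underlies the arguments of [Dr2] and [Li].

**Lemma 1.** *Suppose $\mathrm{TC}_r(\pi)\le m$. Let $H\le G$, and let $J^s\subset J_m$ be the subcomplex of simplices with nontrivial $H$-stabilizer.*

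(a) *If $j>m$ and $u\in H^j(H;A)$ pulls back to zero on $J^s_{hH}$, then $u=0$.*

(b) *If $n>\max\{m,1\}$ and $\varphi\colon BH\to S^n$ becomes null-homotopic on $J^s_{hH}$, then $\varphi$ is null-homotopic.*

*Proof.* The complex $C_*(J_m,J^s)$ is $\mathbb ZH$-free and vanishes above degree $m$. So $H^j_H(J_m,J^s;A)=0$ for all $A$ and all $j>m$.

In (a), it follows that $u$ pulls back to zero on $(J_m)_{hH}$. In (b), the obstructions to extending the null-homotopy over $(J_m)_{hH}$ lie in the groups $H^j_H(J_m,J^s;\pi_jS^n)$, which all vanish. By (1), the projection $(J_m)_{hH}\to BH$ has a section, and both claims follow. ∎

For a nonempty $H$-set $\Omega$, put $I_\Omega=\ker(\varepsilon\colon\mathbb Z\Omega\to\mathbb Z)$. The relative cohomology of the map $\Omega_{hH}\to BH$ is
$$H^{j+1}(H,\Omega;A)=\operatorname{Ext}^j_{\mathbb ZH}(I_\Omega,A)=H^j(H;\operatorname{Hom}(I_\Omega,A)).\tag{2}$$
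Let $\operatorname{cd}(H,\Omega)$ be the top degree in which it is nonzero for some $A$. Thus $\operatorname{cd}(\pi,P)=\operatorname{cd}(\pi,\pi/P)$.

If a subgroup $K$ fixes $\omega_0\in\Omega$, then $I_\Omega\cong\mathbb Z[\Omega\setminus\{\omega_0\}]$ as a $K$-module. Shapiro's lemma then gives
$$H^j(K;\operatorname{Hom}(I_\Omega,A))\cong\prod_{[\omega]\in K\backslash(\Omega\setminus\{\omega_0\})}H^j(K_\omega;A).\tag{3}$$

**Lemma 2.** *Let $\{P_i\}$ be any nonempty collection of subgroups of $\pi$, and put $\Omega=\bigsqcup_iG/P_i^r$. Then*
$$\mathrm{TC}_r(\pi)\le\max\{2,\ \sup\nolimits_i\mathrm{TC}_r(P_i),\ \operatorname{cd}(G,\Omega)\}.$$

*Proof.* Call the right side $m$. Since $P_i^r/\Delta(P_i)$ embeds equivariantly in $S$, the bundle $(J_m)_{hG}\to BG$ has a section over $\Omega_{hG}=\bigsqcup BP_i^r$. We regard this space as a subcomplex of $BG$ by using a mapping cylinder. The fibre is simply connected. The obstructions to extending the section lie in $H^{j+1}(G,\Omega;\pi_jJ_m)$ for $j\ge m$, and these groups vanish. ∎

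## 3. Proof of Theorem A

Put $d=\operatorname{cd}\pi$.

**Lemma 3.** *Assume (H) with $\mathcal P\neq\emptyset$, and let $\Lambda=\bigsqcup_i\pi/P_i$. Let $\alpha\in H^1(\pi;I_\Lambda)$ be the class of the extension $0\to I_\Lambda\to\mathbb Z\Lambda\to\mathbb Z\to0$. Then $\alpha$ vanishes on each $P_i$. For every group $H$ and every nonzero $\beta\in H^p(H;A)$, the cross product $\alpha\times\beta$ is nonzero. Consequently*
$$\rho_r\ge\operatorname{cd}(\pi^{r-1})+1\ge r.\tag{4}$$

*Proof.* The extension splits over $P_i$, because $P_i$ fixes a point of $\Lambda$.

Choose $P\in\mathcal P$, an element $1\neq a\in P$, and $g\notin P$. Put $b=gag^{-1}$, and let $\omega_0\in\Lambda$ be the coset $P$. By malnormality, all $\langle a\rangle$-orbits in $\Lambda\setminus\{\omega_0\}$ are infinite, and so is the $\langle b\rangle$-orbit of $\omega_0$.

On an infinite $\langle a\rangle$-orbit, every integer-valued function has the form $\lambda\circ a-\lambda$, and likewise for $b$. Hence there are $\lambda,\mu\colon\Lambda\to\mathbb Z$ such that $\lambda\circ a-\lambda$ and $\mu\circ b-\mu$ are the indicator functions of $\Lambda\setminus\{\omega_0\}$ and $\{\omega_0\}$, respectively. Extending linearly,
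$$\varepsilon=\lambda\circ(a-1)+\mu\circ(b-1)\quad\text{on }\mathbb Z\Lambda.$$

Up to sign, $\alpha\times\beta$ is the image of $1\times\beta$ under the connecting map of the sequence of $(\pi\times H)$-modules
$$0\to I_\Lambda\otimes A\to\mathbb Z\Lambda\otimes A\to A\to0.$$
Suppose it is zero. Then $\beta=\varepsilon_*\gamma$ for some $\gamma\in H^p(H;\mathbb Z\Lambda\otimes A)$ that is restricted from $\pi\times H$. Such a class is fixed by the action of $\pi$ on the coefficients. Therefore $\beta=\lambda_*(a-1)_*\gamma+\mu_*(b-1)_*\gamma=0$, a contradiction.

For (4), take $H=\pi^{r-1}$ and $\beta$ of top degree, and note that $\mathbb Z^{r-1}\le\pi^{r-1}$. ∎

### Step 1. Enlarging $\mathcal P$

Call a nontrivial element *peripheral* if it is conjugate into some $P_i$. By malnormality, a conjugate of $P_i$ contains the centralizer of each of its nontrivial elements.

Let $b\neq 1$ be non-peripheral and let $1\ne y\in Z(b)$. Then $y$ is non-peripheral, so $Z(y)$ is cyclic. Since $Z(b)$ and $Z(y)$ are abelian and both contain $b$ and $y$, they are equal. Thus two centralizers of this kind are equal or meet trivially, and they meet all conjugates of the $P_i$ trivially.

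If $g\neq1$ normalizes $Z(b)\cong\mathbb Z$, then $1\ne g^2\in Z(b)$, so $g\in Z(g^2)=Z(b)$. Hence adding representatives of the conjugacy classes of these centralizers to $\mathcal P$ preserves (H).

This enlargement does not change $\rho_r$. Indeed, it cannot increase $\rho_r$, it leaves the kernels in degrees above $r$ unchanged, and the new value is at least $r$ by (4). Since $\mathrm{TC}_r(\mathbb Z)=r-1$, neither maximum in Theorem A changes.

We may therefore assume that **every nontrivial element lies in exactly one conjugate of a member of $\mathcal P$**. Put $\Omega=\bigsqcup_iG/P_i^r$.

### Step 2. The inequality $t_r\le\mathrm{TC}_r(\pi)$

Let $P\in\mathcal P$. Suppose a nontrivial element of $P^r$ fixes $(g_1,\dots,g_r)\Delta\in S$. That element has the form $(g_1ag_1^{-1},\dots,g_rag_r^{-1})$ with $a\ne1$, so malnormality gives $g_kg_1^{-1}\in P$ for all $k$.

Thus $P^r$ acts freely on $S$ outside the orbit $P^r/\Delta(P)$ of $\Delta$. So there is a $P^r$-map $S\to P^r/\Delta(P)$. Taking joins and applying (1) gives $\mathrm{TC}_r(P)\le\mathrm{TC}_r(\pi)$.

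### Step 3. Mapping the non-free part to a graph

Let $\Gamma$ be the bipartite $G$-graph with vertex set $S\sqcup\Omega$ in which $g\Delta$ is adjacent to $gP_i^r$ for all $g$ and $i$. Its edge set is $\bigsqcup_i G/\Delta(P_i)$.

**Claim.** *For $H=G$ and any $m$, there is a $G$-map $J^s\to\Gamma$.*

Let $F\subset S$ have at least two elements and nontrivial pointwise stabilizer. We show that exactly one vertex of $\Omega$ is adjacent to all of $F$. After translating, assume $\Delta\in F$, and write each point of $F$ in the unique form $(1,g_2,\dots,g_r)\Delta$.

The neighbours $(x,\dots,x)P_i^r$ of $\Delta$ correspond bijectively to the conjugates $P'=xP_ix^{-1}$. The neighbour corresponding to $P'$ is adjacent to $(1,g_2,\dots,g_r)\Delta$ exactly when all $g_k\in P'$.

Some $(a,\dots,a)\ne1$ fixes $F$ pointwise. All coordinates $g_k$ of points of $F$ then commute with $a$, so they lie in the conjugate $P'$ containing $a$. Since $|F|\ge2$, some coordinate is nontrivial, so $P'$ is unique.

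Now let $\sigma$ be a simplex of $J^s$, and let $F_\sigma\subset S$ be the set underlying its vertices. If $|F_\sigma|=1$, send the barycentre of $\sigma$ to the point of $F_\sigma$. Otherwise send it to the common neighbour of $F_\sigma$. By uniqueness, a chain of simplices goes to a vertex or an edge. We obtain an equivariant simplicial map on the barycentric subdivision, which proves the claim.

The cell structure of $(\Gamma,\Omega)$ gives an exact sequence
$$\prod_iH^{j-1}(\Delta(P_i);A)\to H^j_G(\Gamma,\Omega;A)\to H^j(\Delta;A).$$
Hence
$$H^j_G(\Gamma,\Omega;A)=0\quad\text{if $j>d$ and $j>\operatorname{cd}P_i+1$ for all $i$.}\tag{5}$$

### Step 4. The inequality $\rho_r\le\mathrm{TC}_r(\pi)$

By (4), $\rho_r\ge d+1$. Applying (4) with $r=2$ gives $\operatorname{cd}(\pi^2)\ge d+1$, and hence $\rho_r\ge d+2$ for $r\ge3$.

Suppose first that (5) applies to $j=\rho_r$. Choose a nonzero $u\in H^{j}(G;A)$ that vanishes on $\Omega_{hG}$. By (5) it vanishes on $\Gamma_{hG}$, and by the claim it vanishes on $J^s_{hG}$. Lemma 1(a) gives $\mathrm{TC}_r(\pi)\ge\rho_r$.

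In the only remaining case, $r=2$, $\rho_2=d+1$, and some $P\in\mathcal P$ has $\operatorname{cd}P=d$. Take $H=\pi\times P$. Identify $S$ with $\pi$, with action $(g,h)x=gxh^{-1}$. If $1\neq(g,h)\in H$ fixes $x$ and $y$, then $h\ne1$ and $x^{-1}y\in Z(h)\le P$. So $x\mapsto xP$ defines an $H$-map
$$J^s\to\pi/P=H/(P\times P).$$
Choose $0\ne\beta\in H^d(P;A)$. By Lemma 3, $\alpha\times\beta$ is a nonzero class of degree $d+1$ on $H$ that vanishes on $P\times P$, hence on $J^s_{hH}$. Lemma 1(a) gives $\mathrm{TC}(\pi)\ge d+1$.

### Step 5. The upper bound

Let $j>\rho_r$. By (2) and the definition of $\rho_r$, the group $H^{j+1}(G,\Omega;A)$ injects into $\prod_iH^j(P_i^r;\operatorname{Hom}(I_\Omega,A))$.

Consider a point of $\Omega$ other than the coset $P_i^r$. By malnormality, its stabilizer in $P_i^r$ is a product of $r$ factors, each equal to $P_i$ or $1$, with at least one factor trivial. By (4), this stabilizer has cohomological dimension at most $\operatorname{cd}(\pi^{r-1})<j$. So the product above vanishes by (3).

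Thus $\operatorname{cd}(G,\Omega)\le\rho_r+1$, and Lemma 2 gives the upper bound.

### Step 6. Maximality

Let $n=\operatorname{cd}G$. If $\max\{t_r,\rho_r\}=n$, then $\mathrm{TC}_r(\pi)=n$ by the lower bound.

Otherwise put $m=n-1$, so that $m\ge\max\{t_r,\rho_r\}\ge2$. As in [CF], the only obstruction to a section of $(J_m)_{hG}\to BG$ is the primary one, in $H^n(G;\pi_mJ_m)$. It restricts to zero on each $P_i^r$, because $t_r\le m$. Since $n>\rho_r$, it is zero. Hence $\mathrm{TC}_r(\pi)<n$.

Finally, if $\operatorname{cd}(P_i^r)<n$ for every member of the original collection, then $\rho_r=n$ by definition. ∎

## 4. Proof of Theorem B and the Corollary

We use a standard observation (compare [Dr1]). Let $C_*$ be a finite complex of finitely generated free $\mathbb Z\pi$-modules. Let $e$ be the top degree in which $H^*(C_*;A)\ne0$ for some $A$. Then $C_*$ is chain equivalent to a projective complex of length $e$, and
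$$H^e(C_*;A)=H^e(C_*;\mathbb Z\pi)\otimes_{\mathbb Z\pi}A.$$
The nonzero finitely generated module $H^e(C_*;\mathbb Z\pi)$ has a simple quotient, which is a vector space over a prime field $k$. Hence $H^e(C_*;k\pi)\neq0$.

Also, since $B\pi$ is finite, the Künneth theorem shows that cross products over $k$ of nonzero classes with coefficients in $k\pi$-modules are nonzero. In particular $\operatorname{cd}(\pi^r)=rd$. Since $\operatorname{cd}(P_i^r)\le r\operatorname{cd}P_i$, part 1 follows from Theorem A.

For part 2, put $c=\operatorname{cd}(\pi,P)$, so that $1\le c\le d+1$. Take $(B\pi,BP)$ to be a finite pair.

**Upper bound.** Filter $B\pi^r$ by the subspaces $B\pi^{\ell}\times BP^{r-\ell}$ for $0\le\ell\le r$. Each successive relative equivariant chain complex is a tensor product of $r$ complexes. One factor is equivalent to a projective complex of length $c$, and the others to projective complexes of length $d$. So $\operatorname{cd}(\pi^r,P^r)\le(r-1)d+c$.

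Lemma 2, applied to the single subgroup $P$, gives
$$\mathrm{TC}_r(\pi)\le\max\{\mathrm{TC}_r(P),(r-1)d+c\}.$$
This is the required bound if $c\le d$. If $c=d+1$, use $\mathrm{TC}_r(\pi)\le rd$.

**Lower bound.** Choose a field $k$ with $H^c(\pi,P;k\pi)\ne0$. Since $P$ is a duality group, $H^j(P;kP)=0$ for $j\ne d$. Moreover $H^d(P;kP)\neq0$. Otherwise the dual of a finite free resolution of $k$ would be contractible, and so would the resolution.

We find a nonzero class $\xi$ on $\pi$, of degree $\min\{c,d\}$ and with coefficients in a $k\pi$-module, that vanishes on $P$.

- If $c\le d$, then $H^{c-1}(P;k\pi)=0$, because $k\pi$ is a direct sum of copies of $kP$. So $H^c(\pi,P;k\pi)$ injects into $H^c(\pi;k\pi)$. Take $\xi\neq0$ in the image.
- If $c=d+1$, then by (2) there is $0\ne\xi\in H^d(\pi;\operatorname{Hom}(I_{\pi/P},k\pi))$. It vanishes on $P$ by (3) and malnormality.

Next choose $0\neq\beta\in H^d(\pi;\operatorname{Coind}_P^\pi kP)\cong H^d(P;kP)$. For $P_i\ne P$, malnormality shows that this coefficient module restricts to a $P_i$-module coinduced from the trivial group. So $\beta$ vanishes on $P_i$.

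Therefore $\xi\times\beta\times\dots\times\beta$ is a nonzero class on $\pi^r$ that vanishes on every $P_i^r$. Thus $\rho_r\ge(r-1)d+\min\{c,d\}$, and Theorem A completes the proof. ∎

*Proof of the Corollary.* (a) The group is geometrically finite by [Da1]. The group $\mathbb Z^d$ is a duality group with $\mathrm{TC}_r(\mathbb Z^d)=(r-1)d$. Apply Theorem B.

(b) Here $d=n-1$, and the group is hyperbolic relative to its cusp groups, which are Poincaré duality groups of dimension $d$. Let $P$ be one of them. If there is only one cusp, then $H^n(\pi,P;\mathbb F_2)\ne0$. If there is another, the class $\beta$ constructed above from that other cusp has degree $d$ and vanishes on $P$. In both cases $\operatorname{cd}(\pi,P)\ge d$, so Theorem B gives $rd$.

(c) A nontrivial proper malnormal subgroup of an infinite group has infinite index. An infinite-index subgroup of a Poincaré duality group of dimension $n$ has cohomological dimension less than $n$ [St]. Apply part 1 of Theorem B. ∎

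**Example.** For $d\geq 2$, glue the boundary of a one-holed torus to a coordinate circle of $T^d$. The fundamental group is hyperbolic relative to $P=\mathbb Z^d$, and $\operatorname{cd}(\pi,P)=2$. Hence $\mathrm{TC}_r(\pi)=(r-1)d+2$, which is not maximal for $d\ge3$.

## 5. Proof of Theorem C

The construction is an aspherical version of the following phenomenon. The collapse map $\mathbb{CP}^2\cup_{\mathbb{CP}^1}D^3\to S^3$ is zero in reduced cohomology, but it is essential, as detected by $Sq^2$.

In this section homology has coefficients in $\mathbb F_2$. We write $Sq^i_*$ for the transpose of the Steenrod square $Sq^i$.

### 5.1. The complex

Let $K$ be a flag triangulation of $\mathbb{CP}^2$, with vertex set $V$, in which $\mathbb{CP}^1$ is a full subcomplex $K_0$. The barycentric subdivision of any triangulation of the pair will do.

Let $B\subset[-1,1]^V$ be the union of the faces whose set of free coordinates is a simplex of $K$, possibly the empty one. Define $Q\subset B$ in the same way, in the same cube, using $K_0$.

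At every vertex, the link of $(B,Q)$ is $(K,K_0)$. By Gromov's link condition, $B$ is a connected nonpositively curved $5$-complex and $Q$ is locally convex in it [BH, II.4–II.5]. So $B$ is aspherical, and $Q$ is a closed $3$-manifold whose components $Q_j$ are aspherical and $\pi_1$-injective. The sums of the top-dimensional cubes of $B$ and of $Q$ define classes $[B]\in H_5(B)$ and $[Q]\in H_3(B)$.

**Lemma 4.** $Sq^1_*[B]=0$ *and* $Sq^2_*[B]=[Q]$.

*Proof.* We use a chain-level form of the splitting of polyhedral products [BBCG]. For $T\subset V$, let $p_T$ be the projection to $[-1,1]^T$, followed by collapsing all points with some coordinate equal to $-1$.

Augmentation and quotient together give a chain isomorphism
$$C_*([-1,1])\cong\mathbb F_2\oplus C_*([-1,1],\{-1\}).$$
Its tensor power over $V$ preserves the set of free coordinates of a cell. So it restricts to $B$, and the maps $p_T$ induce isomorphisms
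$$H_i(B)\cong\bigoplus_{T\ne\emptyset}H_i(p_T(B))\qquad(i>0).$$
By naturality, it suffices to check the two formulas after applying each $p_{T*}$.

If $T\neq V$, choose $v\notin T$. Cubes in which $v$ is free map to the zero chain, and the others cancel in pairs under reflection in the coordinate $v$. Hence $p_{T*}[B]=p_{T*}[Q]=0$.

If $T=V$, only the cubes containing $(1,\dots,1)$ survive, and they form the cubical cone on $K$. So $(p_V(B),p_V(Q))\cong(\Sigma\mathbb{CP}^2,\Sigma\mathbb{CP}^1)$, and $[B]$ and $[Q]$ map to the fundamental classes. Both formulas hold there. ∎

Put $Y=B\times T^2$. Each $Q_j\times T^2$ is a closed aspherical PL manifold that bounds. Relative strict hyperbolization [DJW; Be, Thm. 1.1 and §4] provides a compact connected aspherical PL $6$-manifold $N_j$ with $\pi_1$-injective boundary $Q_j\times T^2$. Moreover, $\pi_1N_j$ is non-elementary hyperbolic relative to $\pi_1\partial N_j$. Set
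$$N=\bigsqcup_jN_j,\qquad X=Y\cup_{Q\times T^2}N,\qquad\pi=\pi_1X,\qquad P=\pi_1Y.$$
Triangulate $X$ with $Y$ and $N$ as subcomplexes.

The space $X$ is a finite graph of aspherical spaces with $\pi_1$-injective edge spaces, so it is aspherical. The group $\pi$ is obtained from $P$ by successively amalgamating each $\pi_1N_j$, along its maximal parabolic subgroup, to a subgroup of $P$. By Dahmani's combination theorem [Da2, Thm. 0.1], $\pi$ is hyperbolic relative to the proper subgroup $P$. So (H) holds.

The product inequality gives
$$t_2=\mathrm{TC}(Y)\le \mathrm{TC}(B)+\mathrm{TC}(T^2)\le10+2=12.$$
Lemma 4 and the Cartan formula give
$$Sq^1_*[Y]=0,\qquad Sq^2_*[Y]=[\partial N].\tag{6}$$

### 5.2. The inequality $\rho_2\le12$

Let $\widetilde X$ be the universal cover of $X$, and let $\widehat Y$ be the full preimage of $Y$. The group $H^6_c(\widetilde X,\widehat Y;\mathbb Z)$ is a direct sum of copies of $\mathbb Z$, one for each lift of an $N_j$. We claim that
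$$\delta\colon H^5_c(\widehat Y;\mathbb Z)\to H^6_c(\widetilde X,\widehat Y;\mathbb Z)$$
is onto. The coordinate of $\delta z$ at a given lift is the sum of the evaluations of $z$ on the oriented boundary components of that lift.

Take one such boundary component $\widetilde Q_j\times\mathbb R^2\subset\widetilde B\times\mathbb R^2$ and a vertex $v\in\widetilde Q_j$. Collapsing the complement of a small open cone neighbourhood of $v$ gives a map $\widetilde B\to\Sigma\mathbb{CP}^2$ that is constant outside a compact set. It maps $\widetilde Q_j$ to $\Sigma\mathbb{CP}^1$ with degree $\pm1$. It is constant on all other components of the preimage of $Q$.

Pull back a generator of $H^3(\Sigma\mathbb{CP}^2;\mathbb Z)$, and take its cross product with a generator of $H^2_c(\mathbb R^2;\mathbb Z)$. The resulting class $z$ evaluates to $\pm1$ on the chosen boundary component and to $0$ on all others. This proves the claim.

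It follows that $H^6_c(\widetilde X,\widehat Y;\mathbb Z)\to H^6_c(\widetilde X;\mathbb Z)$ is zero. Thus the indicator cocycle of any lifted $6$-simplex of $N$ is the coboundary of a compactly supported cochain on $\widetilde X$.

Let $X'=Y\cup N^{(5)}$. Let $C'\subset C$ be the integral chain complexes of the preimage of $X'$ and of $\widetilde X$. Then $C/C'$ is a finitely generated free $\mathbb Z\pi$-module concentrated in degree $6$. Under the identification $\operatorname{Hom}_\pi(C,\mathbb Z\pi)=C_c^*(\widetilde X)$, the components of the quotient map $q\colon C_6\to C_6/C_6'$ are these indicator cocycles. So $q=h\partial$ for some $\pi$-map $h\colon C_5\to C_6/C'_6$.

Lift $h$ to $\tilde h\colon C_5\to C_6$. The chain map $\mathrm{id}-\partial\tilde h-\tilde h\partial$ is homotopic to the identity and has image in $C'$. Taking its tensor square shows that
$$H^*(X\times X;A)\to H^*(X'\times X';A)$$
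is injective for every $(\pi\times\pi)$-module $A$.

The cells of $X'\times X'$ outside $Y\times Y$ have dimension at most $5+7=12$. So restriction from $X\times X$ to $Y\times Y$ is injective in all degrees $\ge13$. Hence $\rho_2\le12$, and Theorem A gives $\mathrm{TC}(\pi)\le13$.

We can now prove the two cohomological assertions. A nonzero zero-divisor has positive degree, so a product of $13$ of them has degree at least $13$. It restricts to a product of $13$ zero-divisors on $Y\times Y$, which vanishes because $\mathrm{TC}(Y)\le12$. By injectivity, the original product vanishes.

Next let $G=\pi\times\pi$, and let $\mathcal D$ be the family generated by the diagonal. By definition, $\operatorname{cd}_{\mathcal{TR}\subset\mathcal D}(G)$ is the top degree in which $EG\to E_{\mathcal D}G$ is nonzero on Bredon cohomology. Since $\mathrm{TC}(P)\le12$, this map can be deformed $(P\times P)$-equivariantly into the $12$-skeleton. So a class of degree at least $13$ pulled back along it vanishes on $P\times P$, and is therefore zero.

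### 5.3. The inequality $\mathrm{TC}(\pi)\ge13$

Let $f\colon X\to S^6$ collapse the complement of an open $6$-simplex of $N$. Let $g\colon X\to S^7$ collapse the complement of an open $7$-simplex of $Y$. Define
$$\varphi\colon X\times X\to S^{13},\qquad\varphi(x,y)=f(x)\wedge g(y).$$
This map is constant on $Y\times X$.

Suppose that $\mathrm{TC}(\pi)\le12$. Use the enlarged collection and the graph $\Gamma$ of Section 3. Up to homotopy, $\Omega_{hG}$ is the disjoint union of $Y\times Y$ and some $2$-tori, so $\varphi$ is null-homotopic on it. By (5), $H^j_G(\Gamma,\Omega;A)=0$ for $j\ge9$. Obstruction theory then shows that $\varphi$ is null-homotopic on $\Gamma_{hG}$, and hence on $J^s_{hG}$. By Lemma 1(b), $\varphi$ is null-homotopic.

By the Puppe sequence, the induced map $(X\times X)/(Y\times Y)\to S^{13}$ factors up to homotopy through a map $\psi\colon\Sigma(Y\times Y)\to S^{13}$. Let $\iota$ generate $H^{13}(S^{13};\mathbb F_2)$, and let $w\in H^{12}(Y\times Y;\mathbb F_2)$ be the desuspension of $\psi^*\iota$. Then
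$$Sq^2w=0,\qquad \delta w=\varphi^*\iota\in H^{13}(X\times X,Y\times Y;\mathbb F_2).$$
On the other hand, (6) and the Cartan formula give
$$\begin{aligned}\langle Sq^2w,[Y]\times[Y]\rangle&=\langle w,[\partial N]\times[Y]\rangle+\langle w,[Y]\times[\partial N]\rangle\\&=\langle\varphi^*\iota,[N,\partial N]\times[Y]\rangle+\langle\varphi^*\iota,[Y]\times[N,\partial N]\rangle\\&=1+0.\end{aligned}$$
This contradiction proves that $\mathrm{TC}(\pi)=13$. ∎

## 6. Proof of Theorem D

Let $\pi=\pi_1M$. For $a\in\pi$, the displacement function $d_a(x)=d(x,ax)$ is convex on $\widetilde M$. For $a\ne1$, its minimum set $\operatorname{Min}(a)$ is the union of the axes of $a$. This set splits isometrically as a product with $\mathbb R$, the lines being the axes [BH, II.6].

Fix $m$ and take $H=G$ in Lemma 1. We show that the projection $J^s_{hG}\to BG\simeq M^r$ is homotopic to a map that misses a point.

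For a simplex $\sigma$ of $J^s$, let $K_\sigma\neq1$ be its stabilizer. A *minimal set* for $K_\sigma$ is a minimal nonempty closed convex $K_\sigma$-invariant subset of $\widetilde M^r$. Let $W_\sigma$ be the union of all minimal sets. Parts (a) and (b) below use standard arguments from CAT(0) geometry; compare [Mo].

**Lemma 5.**

(a) *Every nonempty closed convex $K_\sigma$-invariant set contains a minimal set.*

(b) *The set $W_\sigma$ is convex.*

(c) *If $(x_1,\dots,x_r)\in W_\sigma$ and $(a_1,\dots,a_r)\in K_\sigma$, then $d_{a_1}(x_1)=\dots=d_{a_r}(x_r)$.*

*Proof.* After translating $\sigma$, we have $K_\sigma=\Delta(Z)$, where $Z$ is the centralizer of a finite set $F\subset\pi$.

(a) For large $R$, the set $C=\{x\in\widetilde M: d_f(x)\le R\text{ for all }f\in F\}$ is nonempty, closed, convex and $Z$-invariant.

The group $Z$ acts cocompactly on $C$. To see this, choose a compact $D$ with $\pi D=\widetilde M$. If $gD$ meets $C$, then properness leaves only finitely many possibilities for the tuple $(g^{-1}fg)_{f\in F}$. This tuple determines the coset $Zg$.

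So $K_\sigma$ acts cocompactly on each closed metric neighbourhood of the diagonal copy of $C$ in $\widetilde M^r$. Any nonempty closed convex invariant set meets such a neighbourhood. The intersection is closed, convex, invariant and cocompact. By compactness and Zorn's lemma it contains a minimal set.

(b) Let $U$ and $U'$ be minimal sets. The function $d(\cdot,U')$ is convex and invariant, so it is constant on $U$ by minimality. The same holds with $U$ and $U'$ exchanged.

By the Sandwich Lemma [BH, II.2.12], the convex hull of $U\cup U'$ is a metric product $U\times[0,\ell]$, whose vertical segments are the shortest segments from $U$ to $U'$. This decomposition is equivariant. So every slice is equivariantly isometric to $U$, and is a minimal set. Hence $W_\sigma$ is convex.

(c) Let $(x_1,\dots,x_r)$ lie in a minimal set $U$. By (a), choose a minimal set $U'$ inside the diagonal of $\widetilde M^r$. Let $(x_1(t),\dots,x_r(t))$ be the vertical segment from our point to a point $(x',\dots,x')\in U'$.

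For $a\in Z$, the product decomposition shows that $\sum_kd_a(x_k(t))^2$ is constant in $t$. Each summand is convex, so each summand is affine. The square root of a nonconstant affine function is strictly concave, whereas $d_a(x_k(t))$ is convex. So each summand is constant, and $d_a(x_k)=d_a(x')$ for all $k$. ∎

**A map into $W=\bigcup_\sigma W_\sigma$.** Along a chain $\sigma_0\subset\dots\subset\sigma_k$ the stabilizers decrease. By Lemma 5(a) we can choose nested minimal sets for them. So $\bigcap_iW_{\sigma_i}$ is nonempty, and it is convex by Lemma 5(b).

A simplex $\tau$ of the second barycentric subdivision of $J^s$ is a flag $c_0\subset\dots\subset c_q$ of such chains. Put $W(\tau)=\bigcap_{\sigma\in c_0}W_\sigma$. These sets are contractible. They satisfy $W(g\tau)=gW(\tau)$, and $W(\tau')\subset W(\tau)$ whenever $\tau'$ is a face of $\tau$.

By induction over the free $G$-orbits of cells $e\times\tau$, we construct a $G$-map $EG\times J^s\to\widetilde M^r$ that sends $e\times\tau$ into $W(\tau)$. Any two $G$-maps from a free $G$-complex to $\widetilde M^r$ are $G$-homotopic. So the projection $J^s_{hG}\to M^r$ is homotopic to a map with image in $W/G$.

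**The set $W$ is a proper subset.** Let $x\in\widetilde M$ lift a point that lies on no closed geodesic. Then $d_a(x)>\min d_a$ for all $a\ne1$. If $b$ is conjugate to $a\neq 1$, the set $\{y: d_b(y)=d_a(x)\}$ is a level set of a convex function above its minimum. It is therefore closed and nowhere dense.

By Baire's theorem, some $y\in\widetilde M$ avoids all of these countably many sets. The coordinates of a nontrivial element of $K_\sigma$ are nontrivial and conjugate to each other. Hence Lemma 5(c) gives $(x,y,\dots,y)\notin W$.

The generator of $H^{rn}(M^r;\mathbb F_2)$ vanishes on the complement of a point, and therefore on $J^s_{hG}$. Lemma 1(a) gives $\mathrm{TC}_r(M)\ge rn$. The reverse inequality is the dimension bound.

**The sufficient conditions.** Suppose closed geodesics cover $M$. By Baire's theorem, every nonempty open subset of $\widetilde M$ contains an interior point of $\operatorname{Min}(a)$ for some $a\ne1$. At such a point, every plane containing the axis direction $v$ is tangent to a flat strip, so $\operatorname{Ric}(v,v)=0$. Hence the Ricci tensor is nowhere negative definite.

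If moreover $M$ is analytic, then $d_a^2$ is analytic and constant on an open set, so it is constant. Thus $\widetilde M=\operatorname{Min}(a)$ has a Euclidean factor. ∎

## References

- [BBCG] A. Bahri, M. Bendersky, F. Cohen, S. Gitler, *The polyhedral product functor*, Adv. Math. 225 (2010).
- [Be] I. Belegradek, *Aspherical manifolds with relatively hyperbolic fundamental groups*, Geom. Dedicata 129 (2007); arXiv:math/0509490.
- [BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
- [CF] A. Costa, M. Farber, *Motion planning in spaces with small fundamental groups*, Commun. Contemp. Math. 12 (2010).
- [Da1] F. Dahmani, *Classifying spaces and boundaries for relatively hyperbolic groups*, Proc. London Math. Soc. 86 (2003).
- [Da2] F. Dahmani, *Combination of convergence groups*, Geom. Topol. 7 (2003).
- [DJW] M. Davis, T. Januszkiewicz, S. Weinberger, *Relative hyperbolization and aspherical bordisms*, J. Differential Geom. 58 (2001).
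- [Dr1] A. Dranishnikov, *On dimension of product of groups*, Algebra Discrete Math. 28 (2019).
- [Dr2] A. Dranishnikov, *On topological complexity of hyperbolic groups*, Proc. Amer. Math. Soc. 148 (2020).
- [DS] A. Dranishnikov, R. Sadykov, *The topological complexity of the free product*, Math. Z. 293 (2019).
- [EFMO] A. Espinosa Baro, M. Farber, S. Mescher, J. Oprea, *Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions*, arXiv:2312.01124.
- [FGLO] M. Farber, M. Grant, G. Lupton, J. Oprea, *Bredon cohomology and robot motion planning*, Algebr. Geom. Topol. 19 (2019).
- [FM] M. Farber, S. Mescher, *On the topological complexity of aspherical spaces*, J. Topol. Anal. 12 (2020).
- [FO] M. Farber, J. Oprea, *Higher topological complexity of aspherical spaces*, Topology Appl. 258 (2019).
- [GLO] M. Grant, G. Lupton, J. Oprea, *New lower bounds for the topological complexity of aspherical spaces*, arXiv:1309.4192.
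- [HL] S. Hughes, K. Li, *Higher topological complexity of hyperbolic groups*, arXiv:2110.05114.
- [JK] E. Jauhari, B. Knudsen, *Motion planning invariants and families of subgroups*, arXiv:2609.30579.
- [Li] K. Li, *On the topological complexity of toral relatively hyperbolic groups*, arXiv:2102.13511.
- [Mo] N. Monod, *Superrigidity for irreducible lattices and geometric splitting*, J. Amer. Math. Soc. 19 (2006).
- [O1] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).
- [O2] D. Osin, *Elementary subgroups of relatively hyperbolic groups and bounded generation*, Internat. J. Algebra Comput. 16 (2006).
- [Sch] A. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966).
- [St] R. Strebel, *A remark on subgroups of infinite index in Poincaré duality groups*, Comment. Math. Helv. 52 (1977).
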